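\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{constr}[thrm]{Construction}
\newtheorem{conv}[thrm]{Convention}
\newtheorem*{caut}{Caution}

\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{General points on curves of given degree and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically how many general points of $\PP^n$ lie on a smooth curve of degree $d$ and genus $g$, for every $n\geq 3$ and uniformly in the range $d\ll g\ll d^2$. The answer grows linearly with $g$ up to the genus of a balanced complete intersection, and decreases from there on. The upper bound comes from a Clifford-type inequality involving the slopes of the normal bundle. For the lower bound we construct smooth curves of exactly the prescribed degree and genus.
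\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Per87} Perrin studied the number of general points through which one can pass a space curve, and related it to the sections of the normal bundle. The problem makes sense in every dimension, and it is the main question posed in \cite{ALY19}: when is there a smooth curve of degree $d$ and genus $g$ through $b$ general points of $\PP^n$? After the nonspecial case was treated in \cite{ALY19}, Larson and Vogt \cite{LV23} answered the question for Brill--Noether curves. With four exceptions, such curves pass through the expected number
\begin{equation}\label{eq:expected}
\left\lfloor \frac{(n+1)d-(n-3)(g-1)}{n-1}\right\rfloor
\end{equation}
of general points.

The genus of a Brill--Noether curve is at most linear in $d$, whereas the genus of a smooth curve can be quadratic in $d$. Outside of the Brill--Noether range there is no distinguished component of the Hilbert scheme, and there is no classification of the components (see \cite{LVV24} for a survey). The expected count is no guide either: for $n\geq 4$ the number \eqref{eq:expected} is negative once $g/d$ is large.

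In this paper we solve the problem asymptotically for all pairs $(d,g)$ between the linear and the quadratic regimes, taking every component of the Hilbert scheme into account. We work over $\mathbb{C}$ and fix $n\geq 3$.

\begin{defn}
We denote by $m(d,g)$ the largest integer $b$ such that $b$ general points of $\PP^n$ lie on a smooth connected curve of degree $d$ and genus $g$. If there are no such curves we set $m(d,g)=0$.
\end{defn}

\noindent The behavior of $m(d,g)$ changes at
\[
g_{\mathrm{crit}}(d):=\frac{n-1}{2}\,d^{\frac{n}{n-1}},
\]
which to leading order is the genus of a complete intersection of $n-1$ hypersurfaces of equal degree.

\begin{defn}\label{def:M}
For $g\geq g_{\mathrm{crit}}(d)$, let $s=s(d,g)$ be the unique real number satisfying
\[
(n-2)s+\frac{d}{s^{n-2}}=\frac{2g}{d},\qquad 0<s\leq d^{\frac1{n-1}}.
\]
We define
\[
M(d,g):=\begin{cases}
\dfrac{2g}{(n-1)\,n!} & \textrm{if } g\leq g_{\mathrm{crit}}(d),\\[3mm]
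\dfrac{s^n}{n!} & \textrm{if } g\geq g_{\mathrm{crit}}(d).
\end{cases}
\]
\end{defn}

\noindent The two expressions agree at $g_{\mathrm{crit}}(d)$. Our main result says that $M(d,g)$ is the asymptotic value of $m(d,g)$.

\begin{thrm}\label{maintheorem}
For every $\epsilon>0$ there is a constant $c=c(n,\epsilon)>0$ such that
\[
(1-\epsilon)M(d,g)\leq m(d,g)\leq (1+\epsilon)M(d,g)
\]
for all positive integers $d$ and $g$ with $cd\leq g\leq d^2/c$.
\end{thrm}

\begin{exmple}
Suppose that $n=3$, that $d\to\infty$, and that $g/d^{3/2}$ tends to a positive real number $\gamma$. Then
\[
\frac{m(d,g)}{d^{3/2}}\longrightarrow
\begin{cases}
\gamma/6 & \textrm{if }\gamma\leq 1,\\
\bigl(\gamma-\sqrt{\gamma^2-1}\bigr)^3/6 & \textrm{if }\gamma\geq 1.
\end{cases}
\]
The peak at $\gamma=1$ agrees with Perrin's prediction that balanced complete intersections are the most efficient curves of their degree.
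\end{exmple}

\begin{caut}
Theorem \ref{maintheorem} does not determine $m(d,g)$ when $g/d$ or $d^2/g$ stays bounded. Examples \ref{ex:linear} and \ref{ex:quadratic} show that $m(d,g)$ need not be asymptotic to $M(d,g)$ in either of those regimes.
\end{caut}

The upper bound in Theorem \ref{maintheorem} is effective and holds without the restriction $cd\leq g\leq d^2/c$.

\begin{thrm}\label{uppertheorem}
Let $d\geq 1$ and $g\geq 0$ be integers.
\begin{enumerate}
\item We have $\displaystyle m(d,g)\leq \frac{2g-2+(n+1)d}{(n-1)\,n!}+nd$.
\item If $g\geq g_{\mathrm{crit}}(d)$, then $\displaystyle m(d,g)\leq \frac1{n!}\max\bigl\{(s+n)^n,\ (n+1)^ns^{n-2}\bigr\}$.
\end{enumerate}
\end{thrm}

\noindent The closest earlier estimate is that of Chen, Lazarsfeld, and Moretti \cite{CLM26}, whose argument gives $m(d,g)\leq g/(n-1)+O(d)$. Part (1) improves the leading coefficient by a factor of $n!/2$. For $n=3$, the leading term in (2) can be deduced from Halphen's bound, proved by Gruson and Peskine \cite{GP78}. We return to these comparisons in Section \ref{comparisonsection}.

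Both parts of Theorem \ref{uppertheorem} rest on the following inequality. It shows that when the normal bundle is very positive, special bundles have far fewer sections than Clifford's theorem allows. We write $x_+=\max\{x,0\}$.

\begin{thrm}\label{cliffordtheorem}
Let $C\subset\PP^n$ be a smooth connected curve of degree $d$, and let $\mu_1,\ldots,\mu_{n-1}$ be the Harder--Narasimhan slopes of its normal bundle. Every semistable bundle $E$ of slope $\lambda$ on $C$ satisfies
\[
\frac{h^0(C,E)}{\rk E}\leq\int_{[0,1]^{n-1}}\Bigl(\lambda+nd-\sum_{i=1}^{n-1}\mu_iu_i\Bigr)_+\,du .
\]
\end{thrm}

\noindent To prove it we reduce modulo a large prime $p$ and pull $E$ back by the Frobenius of the ambient space. After a twist this multiplies the number of sections by at least $p^n$. The pullback lives on a thickening of $C$, where sections can be counted using the conormal bundle.

For the lower bound we use two kinds of curves. Above $g_{\mathrm{crit}}(d)$ they are close to complete intersections of type $(s,\ldots,s,t)$. Below $g_{\mathrm{crit}}(d)$ they are cut out by hypersurfaces of nearly equal degrees having high multiplicity along a linear space of codimension two. Such curves realize only a sparse set of pairs $(d,g)$. We reach every pair by adding small curves to the base locus, at the cost of a negligible fraction of the points.

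\subsection{Organization}
Section \ref{backgroundsection} collects facts about bundles on curves. Theorem \ref{cliffordtheorem} is proved in Section \ref{cliffordsection} and Theorem \ref{uppertheorem} in Section \ref{uppersection}. Section \ref{residualsection} constructs smooth curves through many general points. Section \ref{prescribesection} adjusts their degree and genus, completing the proof of Theorem \ref{maintheorem}. Section \ref{examplesection} contains examples, and Section \ref{comparisonsection} discusses earlier bounds.

\section{Background and preliminaries}\label{backgroundsection}

\begin{conv}
Unless otherwise stated, a curve is smooth, connected, and projective, and the ground field is $\mathbb{C}$. A cover is a finite surjective morphism of curves. For positive quantities, $x\asymp y$ means that $x=O(y)$ and $y=O(x)$.
\end{conv}

We will often use the elementary formula
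\begin{equation}\label{eq:integral}
\int_{\mathbb{R}_{\geq0}^{n-1}}\Bigl(x-\sum_i\mu_iu_i\Bigr)_+\,du=\frac{x^n}{n!\,\mu_1\cdots\mu_{n-1}}\qquad (x\geq 0,\ \mu_i>0).
\end{equation}

\subsection{Bundles on curves}

The \emph{slopes} of a bundle $G$ of rank $r$ are the slopes $\mu_1\leq\ldots\leq\mu_r$ of its Harder--Narasimhan factors, each repeated according to its rank. On a cover $\pi:C'\to C$ we \emph{normalize} degrees and slopes by dividing them by $\deg\pi$. In characteristic zero semistability is preserved by covers \cite[Lemma 6.4.12]{Laz04}, so the normalized slopes of $\pi^*G$ are the slopes of $G$.

\begin{defn}
A bundle $G$ on $C$ has a \emph{flag of type} $(\gamma_1,\ldots,\gamma_r)$ if there is a cover $\pi:C'\to C$ and a filtration of $\pi^*G$ whose quotients are line bundles of normalized degrees $\gamma_1,\ldots,\gamma_r$, in some order.
\end{defn}

\noindent The type does not change on passing to a further cover. Thus any finite collection of flags can be realized on a single cover.

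\begin{lem}\label{lem:sections}
Let $C$ be a curve over an algebraically closed field of any characteristic. If $G$ has a flag of type $(\gamma_1,\ldots,\gamma_r)$, then $h^0(C,G)\leq r+\sum_i(\gamma_i)_+$.
\end{lem}

\begin{proof}
Let $G'\subset G$ be the subsheaf generated by the global sections and let $r'$ be its rank. There is an injection $\OO_C^{\oplus r'}\to G'$, and its cokernel has length $\deg G'$. Hence $h^0(G)=h^0(G')\leq r'+\deg G'$. The flag induces a filtration of $\pi^*G'$ whose quotients are subsheaves of the given line bundles. Therefore $\deg G'\leq\sum_i(\gamma_i)_+$.
\end{proof}

The next statement is well known.

\begin{lem}\label{lem:flags}
Let $G$ be a bundle with slopes $\mu_1,\ldots,\mu_r$ on a complex curve. For every $\epsilon>0$, it has a flag of type $(\gamma_1,\ldots,\gamma_r)$ with $|\gamma_i-\mu_i|<\epsilon$ for all $i$.
\end{lem}

\begin{proof}
We may treat the Harder--Narasimhan factors separately. It thus suffices to prove the following: if all slopes of $G$ lie in $(\lambda-\epsilon,\lambda+\epsilon)$, then $G$ has a flag with $|\gamma_i-\lambda|<c_r\epsilon$, where $c_r$ depends only on $r$. We use induction on $r$, the case $r=1$ being clear.

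Let $\xi$ be the tautological class and $\varphi$ the fiber class on the bundle $\PP(G)$ of one-dimensional quotients. The top self-intersection of $\xi-(\lambda+\epsilon)\varphi$ is $\deg G-r(\lambda+\epsilon)<0$. So this class is negative on some integral curve, which cannot lie in a fiber. The normalization of that curve is a cover of $C$ on which $G$ has a line bundle quotient of normalized degree $\gamma_1<\lambda+\epsilon$. We also have $\gamma_1\geq\mu_1>\lambda-\epsilon$.

The kernel has normalized slopes less than $\lambda+\epsilon$ and normalized degree greater than $(r-1)\lambda-(r+1)\epsilon$. Hence its normalized slopes are within $(2r-1)\epsilon$ of $\lambda$, and the inductive hypothesis applies to it.
\end{proof}

\subsection{Normal bundles and general points}

Let $C\subset\PP^n$ be a curve of degree $d$ and genus $g$, with normal bundle $N$ of slopes $\mu_1\leq\ldots\leq\mu_{n-1}$. By the Euler sequence $N(-1)$ is globally generated. Together with adjunction this gives
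\begin{equation}\label{eq:slopes}
\mu_1\geq d\qquad\textrm{and}\qquad \sum_i\mu_i=2g-2+(n+1)d.
\end{equation}
The following link with general points is standard; compare \cite{Per87} and \cite[\S1]{CLM26}.

\begin{lem}\label{lem:points}
Suppose that $b=m(d,g)$ is positive. Then there is a curve $C\subset \PP^n$ of degree $d$ and genus $g$ such that every quotient bundle $Q$ of $N$ satisfies $h^0(C,Q)\geq b\rk Q$.
\end{lem}

\begin{proof}
Partition the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ into finitely many smooth irreducible locally closed subvarieties. For one of these, say $W$, the $b$-fold fiber product over $W$ of the universal curve dominates $(\PP^n)^b$. This fiber product is smooth and irreducible. At a general point $(C,x_1,\ldots,x_b)$ the $x_i$ are distinct and the differential of the map to $(\PP^n)^b$ is surjective. Dividing by the tangent lines to $C$, we see that the composition
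\[
T_{[C]}W\to H^0(C,N)\to\bigoplus_{i=1}^bN|_{x_i}
\]
is surjective. Hence $H^0(C,Q)\to\bigoplus_i Q|_{x_i}$ is surjective as well.
\end{proof}

\section{A Clifford-type inequality}\label{cliffordsection}

Counting sections of Frobenius pullbacks by means of slopes is a familiar technique from \cite{Lan04} and from Hilbert--Kunz theory \cite{Bre06,Tri05}. We apply it to a sheaf supported on a curve. For a bundle $G$ in characteristic $p$, let $\mathrm{T}(G)$ be the quotient of the symmetric algebra of $G$ by the ideal generated by the $p$-th powers of local sections of $G$. This is the truncated algebra which appears in the canonical filtration of \cite{Sun08}. It is a bundle of rank $p^{\rk G}$.

\begin{prop}\label{prop:frobenius}
Let $C\subset\PP^n$ be a curve over an algebraically closed field of characteristic $p>0$, and let $F_C$ be its absolute Frobenius. For every bundle $E$ on $C$,
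\[
p^n\,h^0(C,E)\leq h^0\bigl(C,\,F_C^*E\otimes \mathrm{T}(N^\vee)\otimes\OO_C(n(p-1))\bigr).
\]
\end{prop}

\begin{proof}
Let $F$ be the absolute Frobenius of $\PP^n$, set $t=n(p-1)$, and regard $E$ as a coherent sheaf on $\PP^n$. Choose coordinates so that $C$ is not contained in $\{x_0=0\}$. The monomials of degree $t$ in which each of $x_1,\ldots,x_n$ has exponent less than $p$ define a map
\[
\OO_{\PP^n}^{\oplus p^n}\to F_*\OO_{\PP^n}(t),
\]
which is an isomorphism where $x_0\neq0$. Tensoring by $E$ and using that $F$ is affine, we obtain a map
\[
E^{\oplus p^n}\to E\otimes F_*\OO_{\PP^n}(t)=F_*\bigl((F^*E)(t)\bigr).
\]
Its kernel is supported on finitely many points of $C$, and so is zero. Since the ground field is perfect, it follows that $p^nh^0(C,E)\leq h^0(\PP^n,(F^*E)(t))$.

Let $\mathcal{I}$ be the ideal sheaf of $C$. Locally $\mathcal{I}$ is generated by part of a regular system of parameters $y_1,\ldots,y_{n-1}$, and $F^*E$ is a free module over $\OO_{\PP^n}/(y_1^p,\ldots,y_{n-1}^p)$. The restriction of $F^*E$ to $C$ is $F_C^*E$. Thus the finite filtration of $F^*E$ by the subsheaves $\mathcal{I}^jF^*E$ has associated graded sheaf $F_C^*E\otimes \mathrm{T}(N^\vee)$. Passing to the associated graded sheaf does not decrease $h^0$.
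\end{proof}

\begin{proof}[Proof of Theorem \ref{cliffordtheorem}]
Let $r=\rk E$ and fix $\epsilon>0$. By Lemma \ref{lem:flags} there is a cover $\pi:C'\to C$ such that $\pi^*E$ is filtered by line bundles $A_1,\ldots,A_r$ of normalized degrees at most $\lambda+\epsilon$, and $\pi^*N$ is filtered by line bundles $B_1,\ldots,B_{n-1}$, where $B_i$ has normalized degree at least $\mu_i-\epsilon$.

Spread out the embedding, the cover, the bundle $E$, and the two filtrations over a finitely generated subring of $\mathbb{C}$. After inverting an element of this ring, the geometric fibers carry data of the same kind with the same degrees. There are such fibers in arbitrarily large characteristic $p$, and by semicontinuity $h^0(E)$ does not drop on passing to them. We keep the same notation on one of these fibers.

The pullback of $F_C^*E$ to $C'$ is filtered by the line bundles $A_j^{\otimes p}$. The pullback of $\mathrm{T}(N^\vee)$ is filtered by the line bundles
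\[
B_1^{\otimes -v_1}\otimes\cdots\otimes B_{n-1}^{\otimes -v_{n-1}},\qquad v\in\{0,\ldots,p-1\}^{n-1}.
\]
Indeed, the monomials with these exponents in a local frame adapted to the flag form a basis, and a change of adapted frame acts triangularly on this basis for the lexicographic order. Proposition \ref{prop:frobenius} and Lemma \ref{lem:sections} now show that the original complex bundle satisfies
\[
\frac{h^0(C,E)}{r}\leq\frac1p+\frac{1}{p^{n-1}}\sum_{v\in\{0,\ldots,p-1\}^{n-1}}\Bigl(\lambda+\epsilon+nd-\sum_i(\mu_i-\epsilon)\frac{v_i}{p}\Bigr)_+ .
\]
The last term is a Riemann sum. We conclude by letting $p\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Upper bounds}\label{uppersection}

When $g>g_{\mathrm{crit}}(d)$, the slopes of the normal bundle cannot all be equal. We quantify this by expanding polynomials along the curve, an argument that goes back at least to \cite{Har68}.

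\begin{lem}\label{lem:product}
For a curve $C\subset\PP^n$ of degree $d$, the slopes of the normal bundle satisfy $\mu_1\cdots\mu_{n-1}\leq d^n$.
\end{lem}

\begin{proof}
Filter the forms of degree $t$ by their order of vanishing along $C$. The $j$-th quotient injects into $H^0(C,(\mathrm{Sym}^jN^\vee)(t))$, and it is zero for $j>t$. Fix $0<\epsilon<d$. A flag of $N$ as in Lemma \ref{lem:flags} induces flags of the symmetric powers of $N^\vee$, so Lemma \ref{lem:sections} gives
\[
\binom{t+n}{n}\leq\sum_{\substack{v\in\mathbb{Z}_{\geq0}^{n-1}\\ v_1+\cdots+v_{n-1}\leq t}}\Bigl(1+\bigl(td-\sum_i(\mu_i-\epsilon)v_i\bigr)_+\Bigr).
\]
Divide by $t^n$ and let $t\to\infty$. By \eqref{eq:integral} we obtain $\prod_i(\mu_i-\epsilon)\leq d^n$. Now let $\epsilon\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uppertheorem}]
We may assume that $b=m(d,g)$ is positive. Choose $C$ as in Lemma \ref{lem:points}, and let $Q$ be the last Harder--Narasimhan quotient of $N$. It is semistable of slope $\mu_1$, so Theorem \ref{cliffordtheorem} yields
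\begin{equation}\label{eq:basic}
b\leq\int_{[0,1]^{n-1}}\Bigl(\mu_1+nd-\sum_i\mu_iu_i\Bigr)_+\,du.
\end{equation}

(1) The integrand is at most $nd+(\mu_1-\mu_1\sum_iu_i)_+$. By \eqref{eq:integral} we get $b\leq nd+\mu_1/n!$. By \eqref{eq:slopes} we have $(n-1)\mu_1\leq 2g-2+(n+1)d$, and (1) follows.

(2) Set $\sigma_i=\mu_i/d$, $\sigma=\sigma_1$, and $\tau=\sum_i\sigma_i$. By \eqref{eq:slopes} and Definition \ref{def:M},
\[
\sigma\geq1\qquad\textrm{and}\qquad\tau\geq\frac{2g}{d}=(n-2)s+\frac d{s^{n-2}}\geq(n-1)s .
\]
The function $P(x)=x^{n-2}(\tau-(n-2)x)$ is strictly increasing on $[0,\tau/(n-1)]$, an interval which contains both $\sigma$ and $s$. A product of $n-1$ numbers which are at least $\sigma$ and have sum $\tau$ is smallest when all but one of them equal $\sigma$. Combining this with Lemma \ref{lem:product} gives
\[
P(\sigma)\leq\prod_i\sigma_i\leq d\leq P(s).
\]
Thus $\sigma\leq s$. In turn $\tau-(n-2)\sigma\geq d/s^{n-2}$, so that $\prod_i\sigma_i\geq d(\sigma/s)^{n-2}$. From \eqref{eq:basic} and \eqref{eq:integral} we deduce
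\[
n!\,b\leq\frac{d(\sigma+n)^n}{\prod_i\sigma_i}\leq s^{n-2}\,\frac{(\sigma+n)^n}{\sigma^{n-2}}.
\]
The function $(x+n)^n/x^{n-2}$ decreases for $0<x<n(n-2)/2$ and increases afterwards. Its maximum on $[1,s]$ is therefore attained at an endpoint, which proves (2).
\end{proof}

\section{Residual curves}\label{residualsection}

The curves that we use for the lower bound are obtained by a variant of liaison \cite{PS74}. Recall that a complete intersection curve $\Gamma\subset\PP^n$ of type $(a_1,\ldots,a_{n-1})$ has degree $\delta=\prod_ia_i$ and
\begin{equation}\label{eq:chi}
\chi(\OO_\Gamma)=-\frac{\delta}{2}\Bigl(\sum_ia_i-n-1\Bigr).
\end{equation}

\begin{defn}\label{def:config}
A \emph{configuration} consists of:
\begin{itemize}
\item positive integers $z_1,\ldots,z_{n-1}$,
\item integers $\nu_1,\ldots,\nu_{n-1}$ which are either all zero or all positive, and
\item a finite list of complete intersection curves $\Gamma_j$, specified only by their types, each with a positive integer multiplicity $k_j$.
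\end{itemize}
Let $\delta_j$ be the degree of $\Gamma_j$, let $\chi_j=\chi(\OO_{\Gamma_j})$, and let $\alpha_j$ be the largest entry in its type. We set
\begin{gather*}
\Pi=\prod_iz_i,\qquad D=\Pi\Bigl(1+\sum_i\frac{\nu_i}{z_i}\Bigr),\\
\kappa=\sum_{i\leq n-2}(z_i+\nu_i)-n-1,\qquad \ell=z_{n-1}+\nu_{n-1},\\
g_0=1+\frac D2\Bigl(\sum_iz_i-n\Bigr)+\frac\Pi2\Bigl(\sum_i\nu_i-1\Bigr).
\end{gather*}
The \emph{degree} of the configuration is $D-\sum_jk_j\delta_j$, and its \emph{genus} is
\begin{equation}\label{eq:genus}
g_0-\sum_j\Bigl(k_j\ell\delta_j+\binom{k_j+1}{2}\kappa\delta_j+k_j^2\chi_j\Bigr).
\end{equation}
Finally, we put $\nu_*=\min_i\nu_i$ and
\[
z_*=\min\Bigl\{z_1-\sum_j\alpha_j,\ \ldots,\ z_{n-2}-\sum_j\alpha_j,\ z_{n-1}-\sum_jk_j\alpha_j\Bigr\}-1.
\]
\end{defn}

\begin{prop}\label{prop:residual}
If there is a configuration of degree $d$ and genus $g$ with $z_*\geq0$, then
\[
m(d,g)\geq\binom{z_*+n}{n}+\nu_*\binom{z_*+n-1}{n-1}\geq\frac{z_*^n+n\nu_*z_*^{n-1}}{n!}.
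\]
\end{prop}

\begin{proof}
Fix a linear space $\Lambda\subset\PP^n$ of codimension two. Since $n\geq3$, we can choose smooth curves $\Gamma_j$ of the given types which are disjoint from each other and from $\Lambda$. Let $X$ be the blow-up of $\PP^n$ along $\Lambda$ and the $\Gamma_j$, with exceptional divisors $E_\Lambda$ and $E_j$. Let $H$ be the hyperplane class and set $\Phi=H-E_\Lambda$. Define
\begin{align*}
L_i&=z_iH+\nu_i\Phi-\sum_jE_j\qquad(1\leq i\leq n-2),\\
L_{n-1}&=z_{n-1}H+\nu_{n-1}\Phi-\sum_jk_jE_j,\\
A&=z_*H+\nu_*\Phi.
\end{align*}
The classes $H$, $\Phi$, and $\alpha_jH-E_j$ are globally generated. Hence so is $L_i-A-H$, and both $L_i$ and $L_i-A$ are globally generated and big. Counting monomials gives
\[
b:=h^0(X,A)=\binom{z_*+n}{n}+\nu_*\binom{z_*+n-1}{n-1}.
\]

Let $C\subset X$ be cut out by general sections $f_i\in H^0(X,L_i)$. It is smooth by Bertini's theorem. For any nonempty set $I$ of indices, the Kawamata--Viehweg theorem shows that $-\sum_{i\in I}L_i$ and $A-\sum_{i\in I}L_i$ have no cohomology in degrees less than $n$. The Koszul complex then gives
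\begin{equation}\label{eq:koszul}
h^0(C,\OO_C)=1\qquad\textrm{and}\qquad H^0(X,A)\xrightarrow{\ \sim\ }H^0(C,A|_C).
\end{equation}
In particular $C$ is a connected curve.

\medskip
\textit{The curve embeds in $\PP^n$.} By Bertini's theorem $C$ meets each exceptional divisor transversally, so $C\to\PP^n$ is unramified. We must check that no fiber of $X\to\PP^n$ contains two points of $C$.

A fiber of $E_j\to\Gamma_j$ is a $\PP^{n-2}$ on which the globally generated class $\alpha_jH-E_j$ restricts to $\OO(1)$. Since $L_i-(\alpha_jH-E_j)$ is also globally generated, each $L_i$ separates the points of this fiber. Thus containing two given points of a fiber imposes $2n-2$ conditions on $(f_1,\ldots,f_{n-1})$. Such pairs of points form a family of dimension $2n-3$, so a general $C$ contains none of them.

If the $\nu_i$ are positive, the same argument applies to $E_\Lambda\to\Lambda$ using the class $\Phi$. In this case the pairs form a family of dimension $n<2n-2$. If the $\nu_i$ vanish, the $L_i|_{E_\Lambda}$ are pulled back from $\Lambda\cong\PP^{n-2}$. Then $C\cdot E_\Lambda=0$ and $C$ misses $E_\Lambda$.

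\medskip
\textit{The degree and genus.} We have $H^n=H^{n-1}\Phi=1$ and $\Phi^2=0$, and
\[
K_X=-nH-\Phi+(n-2)\sum_jE_j.
\]
If the list of curves is empty, it follows that $C$ has degree $D$ and genus $g_0$. In general, $H$ and $\Phi$ have the same restriction to $E_j$, and
\[
H^2\cdot E_j\equiv 0,\qquad H\cdot(-E_j)^{n-1}=-\delta_j,\qquad(-E_j)^n=\deg N_{\Gamma_j}=(n+1)\delta_j-2\chi_j .
\]
Therefore
\[
H\cdot C=D-\sum_jk_j\delta_j,\qquad\Phi\cdot C=\Pi-\sum_jk_j\delta_j,\qquad E_j\cdot C=(k_j\kappa+\ell)\delta_j+2k_j\chi_j .
\]
By adjunction,
\[
2g(C)-2=2g_0-2-(\kappa+\ell)\sum_jk_j\delta_j-\sum_jk_j\,E_j\cdot C .
\]
Substituting shows that $g(C)$ is given by \eqref{eq:genus}.

\medskip
\textit{General points.} We have shown that every tuple $(f_i)$ in a dense open subset $U\subset\prod_iH^0(X,L_i)$ defines a smooth curve of degree $d$ and genus $g$ in $\PP^n$. Fix one such curve $C$. Since $L_i-A$ is globally generated, \eqref{eq:koszul} shows that the image of $H^0(X,L_i)$ in $H^0(C,L_i|_C)$ has dimension at least $b$. Hence $b$ general points of $C$ impose independent conditions on every $H^0(X,L_i)$.

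Let $\Omega\subset X^b$ be the open set of $b$-tuples which impose independent conditions on every $H^0(X,L_i)$. The tuples $(f_i)$ vanishing at the given points form a vector bundle over $\Omega$. The preimage of $U$ in the total space of this bundle is open, and we have just seen that it is nonempty. It therefore dominates $\Omega$, and so $m(d,g)\geq b$.
\end{proof}

\section{Prescribing the degree and genus}\label{prescribesection}

The goal of this section is the following statement.

\begin{prop}\label{prop:lower}
Let $(d,g)$ run through a sequence of pairs of positive integers with $g/d\to\infty$ and $g/d^2\to0$. Then $\liminf m(d,g)/M(d,g)\geq1$.
\end{prop}

We first build a chain of configurations of degree exactly $d$ whose genera cross the value $g$ in small steps. We then correct the genus by moves which preserve the degree. The use of sums of squares to fill out an interval of genera goes back to \cite{GP82}.

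\subsection{Numerical setup}

For $x>0$ set
\[
T_+(x)=(n-2)x+\frac{d}{x^{n-2}}\qquad\textrm{and}\qquad T_-(x)=nx-\frac{x^n}{d}.
\]
On the interval $(0,d^{1/(n-1)}]$ the function $T_+$ decreases from $\infty$ to $2g_{\mathrm{crit}}(d)/d$, while $T_-$ increases from $0$ to the same value. When $g\geq g_{\mathrm{crit}}(d)$, Definition \ref{def:M} says that $T_+(s)=2g/d$. When $g<g_{\mathrm{crit}}(d)$, we now define $s$ in this interval by $T_-(s)=2g/d$. In both cases put $w=d/s^{n-2}\geq s$. Note that
\begin{equation}\label{eq:sizes}
w\leq T_+(s)\leq(n-1)w\qquad\textrm{and}\qquad(n-1)s\leq T_-(s)\leq ns.
\end{equation}
Thus $s^{n-2}\geq d^2/(2g)$ in the first case and $s\geq2g/(nd)$ in the second. It follows that $s\to\infty$.

In proving Proposition \ref{prop:lower} we may pass to subsequences. So we assume that $w/s$ has a limit $\rho\in[1,\infty]$, and that we are in one of the following cases:
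\begin{itemize}
\item[(A)] $\rho>1$ and $g\geq g_{\mathrm{crit}}(d)$ throughout the sequence;
\item[(B)] $\rho>1$ and $g<g_{\mathrm{crit}}(d)$ throughout the sequence;
\item[(C)] $\rho=1$.
\end{itemize}
By \eqref{eq:sizes} we have $g\asymp dw=s^{n-2}w^2$ in cases (A) and (C), and $g\asymp ds$ in cases (B) and (C). In all cases $d=O(g/s)$.

Fix $0<\theta<1$. In cases (A) and (B) we take $\theta$ small enough that $(1+\theta)^{n-1}<\rho$. Implied constants may depend on $n$, $\rho$, and $\theta$, and all assertions below are for pairs $(d,g)$ far enough along the sequence. Set $\eta=1/(4n)$ and
\[
a=\lfloor s^{1-\eta}\rfloor,\qquad e=\lfloor s^{1-2\eta}\rfloor,\qquad k=\lfloor ws^{\eta-1}\rfloor,\qquad f=2\lfloor s^{1/2}\rfloor .
\]
All four integers tend to infinity.

\subsection{Matching the degree}

\begin{constr}\label{constr:chain}
Each configuration in the chain contains the following curves.
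\begin{itemize}
\item \emph{Fine curves.} For each $0\leq h\leq n-2$ we take four pairs of curves of multiplicity one and type
\[
(\underbrace{a,\ldots,a}_{h},\underbrace{1,\ldots,1}_{n-2-h},a).
\]
\item \emph{Coarse curves}, in cases (A) and (C) only. We take four pairs of curves of multiplicity $k$ and type $(e,\ldots,e)$.
\end{itemize}
Let $d_1=d+\sum k_j\delta_j$, where the sum is over these curves. Since $a^{n-1}=o(d)$ and $ke^{n-1}\leq ds^{\eta-2\eta(n-1)}$, we have $d_1=(1+o(1))d$.

For an integer $z$ we define two configurations, both with $z_1=\cdots=z_{n-2}=z$.
\begin{itemize}
\item In $\mathcal{P}_+(z)$ all $\nu_i$ vanish and $z_{n-1}=\lceil d_1/z^{n-2}\rceil$.
\item In $\mathcal{P}_-(z)$ we set $z_{n-1}=z+f$ in case (B) and $z_{n-1}=z$ in case (C). All $\nu_i$ equal the least integer $\nu\geq0$ for which $D\geq d_1$.
\end{itemize}
In case (A) the chain consists of the $\mathcal{P}_+(z)$ with $(1-\theta)s\leq z\leq(1+\theta)s$. In case (B) it consists of the $\mathcal{P}_-(z)$ for the same values of $z$. In case (C) we put $\bar z=\lfloor d_1^{1/(n-1)}\rfloor=(1+o(1))s$, and the chain is
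\[
\mathcal{P}_+(\lceil(1-\theta)s\rceil),\ \ldots,\ \mathcal{P}_+(\bar z),\ \mathcal{P}_-(\bar z),\ \ldots,\ \mathcal{P}_-(\lceil(1-\theta)s\rceil).
\]

Every $\mathcal{P}_-(z)$ in the chain has $\Pi\leq d_1$; in case (B) this is due to the choice of $\theta$. Increasing $\nu$ by one increases $D$ by $O(s^{n-2})$. Hence for every member of the chain, of either kind, $0\leq D-d_1=O(s^{n-2})$. By Hilbert's solution of Waring's problem \cite{Hil09}, $D-d_1$ is a sum of a bounded number of positive $(n-1)$-th powers. For each summand $x^{n-1}$ we add to the configuration a \emph{balancing curve} of type $(x,\ldots,x)$ and multiplicity one. Every member of the chain now has degree exactly $d$.
\end{constr}

\noindent The balancing curves have $\alpha_j=O(s^{(n-2)/(n-1)})$. We also record that in $\mathcal{P}_-(z)$,
\begin{equation}\label{eq:nu}
\nu=\frac{d_1-\Pi}{\Pi\sum_i1/z_i}+O(1),\qquad\textrm{so that}\qquad(n-1)\nu z^{n-2}=d-z^{n-1}+o(d).
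\end{equation}
In case (B) this shows that $\nu\asymp w$.

\begin{lem}\label{lem:chain}
The chain has a member of genus at least $g$ and a member of genus at most $g$, both of genus $g+O(g/s)$.
\end{lem}

\begin{proof}
Up to constants, the parameters have the following upper bounds along the chain.
\[
\begin{array}{c|cccccc}
 & z & z_{n-1} & \nu_i & D & \ell & \kappa\\ \hline
\textrm{(A)} & s & w & 0 & d & w & s\\
\textrm{(B)} & s & s & w & d & w & w\\
\textrm{(C)} & s & s & s & d & s & s
\end{array}
\]
From one member to the next, each parameter changes by $O(1/s)$ times the listed bound. For $D$ this holds because $D=d_1+O(s^{n-2})$. For $z_{n-1}$ it follows from the definition, and for $\nu$ it follows from the first formula in \eqref{eq:nu}. It also holds at the middle step in case (C): there $d_1-\bar z^{\,n-1}=O(s^{n-2})$, so both members have $z_{n-1}=\bar z+O(1)$ and $\nu_i=O(1)$.

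We now estimate the terms of \eqref{eq:genus}. The balancing curves contribute
\[
O\bigl(ws^{n-2}+s^{n(n-2)/(n-1)}\bigr)=O(d)=O(g/s).
\]
The fine and coarse curves are the same for all members. Using the bounds in the table, the fine curves contribute $O(wa^{n-1})=o(g)$. The coarse curves, when present, contribute
\[
O\bigl((kw+k^2s)e^{n-1}\bigr)=O\bigl(w^2s^{n-2-2\eta(n-2)}\bigr)=o(g).
\]
The table also bounds every term in the definition of $g_0$ by $O(g)$. Apart from the contribution of the balancing curves, all these terms are products of parameters from the table with coefficients that are constant along the chain. Hence the genera of consecutive members differ by $O(g/s)$.

For $\mathcal{P}_+(z)$ we have $2g_0=d\,T_+(z)+o(g)$. For $\mathcal{P}_-(z)$, \eqref{eq:nu} gives
\[
2g_0=(n-1)dz+(n-1)\nu z^{n-1}+o(g)=d\,T_-(z)+o(g).
\]
Thus, uniformly along the chain,
\begin{equation}\label{eq:chaingenus}
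\textrm{the genus of }\mathcal{P}_\pm(z)\textrm{ is }\ \tfrac12\,d\,T_\pm(z)+o(g).
\end{equation}
The ratios $T_+(xs)/T_+(s)$ and $T_-(xs)/T_-(s)$ converge respectively to
\[
\frac{(n-2)x\rho^{-1}+x^{2-n}}{(n-2)\rho^{-1}+1}\qquad\textrm{and}\qquad\frac{nx-x^n\rho^{-1}}{n-\rho^{-1}}.
\]
On $0<x\leq\rho^{1/(n-1)}$ the first function is strictly decreasing and the second is strictly increasing, and both equal $1$ at $x=1$. In case (C), moreover, both $T_+(s)$ and $T_-(s)$ are asymptotic to $2g/d$. By \eqref{eq:chaingenus}, in every case one end of the chain has genus larger than $g$ and the other has genus smaller than $g$. So there are two consecutive members whose genera lie on either side of $g$.
\end{proof}

\subsection{Matching the genus}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We first modify a member of the chain, keeping its degree, so that its genus becomes $g-\Delta'$ with $0\leq\Delta'<a^n$. All genera below are integers, as one sees from Definition \ref{def:config}: the number $2g_0-2$ is even by adjunction on the blow-up of $\Lambda$.

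\medskip
\textit{Cases (A) and (C).} By Lemma \ref{lem:chain} there is a member of genus $g+\Delta$ with $0\leq\Delta=O(s^{n-3}w^2)$. Change the multiplicities in the $i$-th pair of coarse curves to $k+x_i$ and $k-x_i$, where $0\leq x_i<k$. This preserves the degree and the sum $\sum_jk_j\alpha_j$. By \eqref{eq:genus} and \eqref{eq:chi}, it lowers the genus by $q(x_1^2+\cdots+x_4^2)$, where
\[
q=e^{n-1}\bigl(\kappa+n+1-(n-1)e\bigr)\asymp s^{n-2\eta(n-1)}.
\]
Since $a^n\asymp s^{n-\eta n}$ and $n\geq3$, we have $q<a^n$. Furthermore,
\[
\frac{\Delta}{qk^2}=O\bigl(s^{-1+2\eta(n-2)}\bigr)=o(1).
\]
Hence $y=\lceil\Delta/q\rceil$ is less than $k^2$. By Lagrange's four-square theorem we can choose the $x_i$ with $\sum_ix_i^2=y$. The new genus is $g-\Delta'$ with $\Delta'=qy-\Delta$, and $0\leq \Delta'<q<a^n$.

\medskip
\textit{Case (B).} By Lemma \ref{lem:chain} there is a member $\mathcal{P}_-(z)$ of genus $g-\Delta$ with $0\leq\Delta=O(d)$. For an integer $y\geq0$, replace $\nu_1$ by $\nu-yz$ and $\nu_{n-1}$ by $\nu+y(z+f)$. This preserves $\sum_i\nu_i/z_i$, and hence the degree. It increases both $\sum_i\nu_i$ and $\kappa+\ell$ by $yf$. As all multiplicities equal one, the genus increases by $qy$, where
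\[
q=f\Bigl(\frac\Pi2-\sum_j\delta_j\Bigr)\asymp s^{n-1/2}.
\]
Again $q<a^n$, because $a^n\asymp s^{n-1/4}$. Take $y=\lfloor\Delta/q\rfloor$. Then $yz=O(w/s^{1/2})=o(\nu)$, so the $\nu_i$ remain positive and $\nu_*=(1-o(1))\nu$. The new genus is $g-\Delta'$ with $0\leq\Delta'<q<a^n$.

\medskip
\textit{The last correction.} Consider a pair of fine curves with index $h$, and change the last entries of their types to $a+x$ and $a-x$, where $0\leq x<a$. Their total degree is unchanged. By \eqref{eq:chi} the sum of their Euler characteristics drops by $a^hx^2$, so the genus of the configuration increases by $a^hx^2$. Since $0\leq\Delta'<a^n$, we can write
\[
\Delta'=\sum_{h=0}^{n-2}c_ha^h\qquad\textrm{with integers }0\leq c_h<a^2.
\]
Express each $c_h$ as a sum of four squares and modify the four pairs with index $h$ accordingly. The resulting configuration has degree $d$ and genus $g$.

\medskip
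\textit{Counting the points.} The final configuration has a bounded number of curves, and $\sum_j\alpha_j=o(s)$. The coarse curves contribute $8ke=o(w)$ to $\sum_jk_j\alpha_j$, and when they are present $z_{n-1}\asymp w$. So in all cases $\sum_jk_j\alpha_j=o(z_{n-1})$. Since $z_{n-1}\geq z$, we conclude that $z_*=(1-o(1))z$.

In cases (A) and (C) we have $M(d,g)=(1+o(1))s^n/n!$ and $z\geq(1-\theta)s$. Proposition \ref{prop:residual} gives
\[
m(d,g)\geq(1-o(1))(1-\theta)^nM(d,g).
\]
In case (B), Proposition \ref{prop:residual} together with \eqref{eq:nu} and \eqref{eq:chaingenus} gives
\[
n!\,m(d,g)\geq(1-o(1))\bigl(z^n+n\nu z^{n-1}\bigr)=(1-o(1))\frac{d\,T_-(z)}{n-1}=(1-o(1))\frac{2g}{n-1}.
\]
Since $\theta$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
It suffices to show that $m(d,g)/M(d,g)\to1$ along every sequence with $g/d\to\infty$ and $g/d^2\to0$. Proposition \ref{prop:lower} gives the lower bound. For the pairs with $g\leq g_{\mathrm{crit}}(d)$, the upper bound follows from Theorem \ref{uppertheorem} (1) because $d=o(g)$. For the remaining pairs it follows from Theorem \ref{uppertheorem} (2) because $s\to\infty$.
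\end{proof}

\section{Examples}\label{examplesection}

The following space curves show that neither inequality in the hypothesis of Theorem \ref{maintheorem} can be removed. In both examples the list of curves $\Gamma_j$ is empty.

\begin{exmple}\label{ex:linear}
Let $n=3$ and fix $z\geq2$. The configuration with $z_1=z_2=z$ and $\nu_1=\nu_2=\nu$ has
\[
d=z^2+2z\nu\qquad\textrm{and}\qquad 2g-2=(2z-3)d+z^2(2\nu-1).
\]
As $\nu\to\infty$ the ratio $g/d$ tends to $3(z-1)/2$, so $M(d,g)/d$ tends to $(z-1)/4$. On the other hand $z_*=z-1$, and Proposition \ref{prop:residual} gives
\[
\liminf_{\nu\to\infty}\frac{m(d,g)}{d}\geq\frac{z+1}{4}.
\]
In particular the bound in Theorem \ref{uppertheorem} (1) must contain a term of order $d$.
\end{exmple}

\begin{exmple}\label{ex:quadratic}
Let $n=3$ and fix $z\geq2$. Complete intersections of type $(z,t)$ have $g/d^2\to1/(2z)$ and $s(d,g)\to z$ as $t\to\infty$. Thus $M(d,g)$ tends to $z^3/6$, while Proposition \ref{prop:residual} gives $m(d,g)\geq z(z+1)(z+2)/6$ for $t\geq z$.
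\end{exmple}

\section{Comparison with earlier bounds}\label{comparisonsection}

\subsection{Bounds in terms of the genus}

It is shown in \cite{CLM26} that a curve through $b$ general points of an $n$-fold of non-negative Kodaira dimension has genus at least $(n-1)b-(n-2)$. The key step is the inequality $h^0(\det N)\geq1+(n-1)(b-1)$. In $\PP^n$ we have $\det N=\omega_C(n+1)$, and the same inequality gives
\[
b\leq1+\frac{g-2+(n+1)d}{n-1}.
\]
This argument uses only the determinant of $N$. In Theorem \ref{cliffordtheorem} each of the $n-1$ normal directions contributes a variable of integration, and the factor $n!$ arises from the integral \eqref{eq:integral}.

\subsection{Bounds in terms of the degree}

The mobility count of \cite{Leh16} measures the number of general points on effective cycles of a given class, with no condition on the genus. For curves of degree $d$ in $\PP^n$, that paper shows that it has order $d^{n/(n-1)}$. By Theorems \ref{maintheorem} and \ref{uppertheorem}, smooth curves attain this order of growth exactly when $g\asymp d^{n/(n-1)}$.

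\subsection{Halphen-type bounds}

A curve contained in a hypersurface of degree $t$ passes through fewer than $\binom{t+n}{n}$ general points. For $n=3$ and $g\geq g_{\mathrm{crit}}(d)$, the theorem of Gruson and Peskine \cite{GP78} places the curve on a surface of degree about $s$. This recovers the leading term of Theorem \ref{uppertheorem} (2).

For $n\geq4$ the available analogue gives less. The bound of \cite{DG22}, which requires a divisibility condition and $d$ very large compared with $t$, produces a hypersurface of degree $t$ about $(n!/2)^{1/(n-2)}s$. The resulting estimate for $m(d,g)$ is too large by a factor of about $(n!/2)^{n/(n-2)}$. Our proof does not produce a hypersurface containing the curve.

\subsection{The linear regime}

When $g/d$ is bounded, both the Brill--Noether curves of \cite{LV23} and the curves of Example \ref{ex:linear} pass through a number of general points proportional to $d$. Theorem \ref{uppertheorem} gives an upper bound of the same order, but we do not know the optimal constant.

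\begin{ques}
Fix $\gamma>0$. Does $m(d,g)/d$ converge as $d\to\infty$ and $g/d\to\gamma$? If so, what is the limit as a function of $\gamma$?
\end{ques}

\end{document}
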